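\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{condition}{Condition (BC)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\kb}{{\overline k}}
\newcommand{\ko}{\mathfrak o}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sK}{\mathsf K}
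\newcommand{\sT}{\mathsf T}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Hk}{\mathrm{Hk}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\act}{\mathrm{act}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[A short proof of the Sawin--Templier theorem]{A short proof of the
Sawin--Templier theorem on the Ramanujan conjecture over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sawin and Templier showed that an automorphic representation of a split
semisimple group over a function field of odd characteristic is tempered at its
unramified places, provided that it is monomial geometric supercuspidal at one
place and has suitable base changes to the constant field extensions. We give a
short proof, valid in every characteristic. Their compactification of the Hecke
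correspondence and their cleanness theorem are replaced by Artin vanishing on a
fixed finite affine cover. The argument does not involve perverse sheaves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tablecontents

\section{Main result}

Let $X$ be a smooth projective geometrically connected curve of genus $g$ over
$k=\F_q$, and put $F=k(X)$. Unitary cuspidal representations of general linear
groups over $F$ are tempered, by the work of Drinfeld and
L.~Lafforgue~\cite{LL}. Other groups have cuspidal representations that are not
tempered~\cite{HPS}, so for them a Ramanujan bound needs a further hypothesis.
Sawin and Templier~\cite[Thm.1.1]{ST} derived such a bound from a local
condition at one place together with a base change condition. Our purpose is to
give a short proof of their theorem. The two conditions are recalled in
\S\ref{sub:hyp}.

\begin{theorem}\label{t:main}
Let $G$ be a split semisimple group over $k$, and let $\pi$ be an automorphic
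representation of $G(\A_F)$ such that
\begin{itemize}
\item $\pi_u$ is monomial geometric supercuspidal for some place $u$;
\item $\pi$ satisfies Condition \textup{(BC)}.
\end{itemize}
If $\pi$ is unramified at a place $v$, then $\pi_v$ is tempered.
\end{theorem}

The statement in \cite{ST} also requires $q$ to be odd. We do not need this.

\subsection{Monomial geometric supercuspidal representations and base change}
\label{sub:hyp}
The definitions below are those of \cite[\S3.2, \S3.4, \S5]{ST}. We assume
$G\neq1$, and we fix a prime $\ell\nmid q$ and an isomorphism $\Ql\simeq\C$.
Algebraic subgroups are given their reduced structure, so they are smooth.

Let $\kappa$ be a finite extension of $k$. A \emph{character sheaf} on a
connected algebraic group $H$ over $\kappa$ is a lisse $\Ql$-sheaf $\cL$ of rank
one whose pullback under multiplication is isomorphic to $\cL\boxtimes\cL$. Its
trace function over a finite extension $\kappa'$ is a character of the finite
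group $H(\kappa')$. In particular $\cL$ is pointwise pure of weight $0$.

For a finite $\kappa$-algebra $R$, write $G\langle R\rangle$ for the Weil
restriction of $G_R$ to $\kappa$. The same notation applies to subgroups of
$G_{\overline\kappa}$, after extending scalars.

\begin{definition}\label{d:gs}
A \emph{datum} over $R$ is a connected closed subgroup
$H\subset G\langle R\rangle$ with a character sheaf $\cL$. It is
\emph{geometrically supercuspidal} if $\cL$ is non-constant on the identity
component of
\[
H_{\overline\kappa}\cap\gamma N\langle R\rangle\gamma^{-1}
\]
whenever $N$ is the unipotent radical of a proper parabolic subgroup of
$G_{\overline\kappa}$ and $\gamma\in G\langle R\rangle(\overline\kappa)$.
\end{definition}

A datum over $\kappa[t]/t^m$ determines a group $J\subset G(\kappa[[t]])$, the
preimage of $H(\kappa)$, and a character $\chi$ of $J$, the trace function of
$\cL$. An irreducible smooth representation of $G(\kappa((t)))$ \emph{admits}
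the datum if $J$ acts through $\chi$ on some non-zero vector. It is
\emph{monomial geometric supercuspidal} (mgs) if it admits a geometrically
supercuspidal datum for some $m$.

Put $k_n=\F_{q^n}$ and $F_n=F\otimes_kk_n$. For a place $x$, let $\ko_x$ be the
completed local ring and $\kappa_x$ its residue field. As in \cite{ST}, an
irreducible local representation $\sigma$ is \emph{unramified} if it has a
non-zero $G(\ko_x)$-fixed vector, and then $t_\sigma$ is its Satake parameter.

\begin{condition}
There are automorphic representations $\Pi_n$ of $G(\A_{F_n})$ for $n\geq1$, a
finite list of geometrically supercuspidal data at $u$, and a number $r_0$, such
that for each place $y$ of $F_n$, lying over the place $x$ of $F$:
\begin{enumerate}[\upshape(a)]
\item if $x=u$, then $\Pi_{n,y}$ admits a datum from the list, with scalars
extended to $\kappa_y$;
\item if $\pi_x$ is unramified, then $\Pi_{n,y}$ is unramified with Satake
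parameter $t_{\pi_x}^{[\kappa_y:\kappa_x]}$;
\item in the remaining cases, $\Pi_{n,y}$ has depth at most $r_0$.
\end{enumerate}
\end{condition}

\subsection{Earlier approaches}
Sawin and Templier realize the kernel of a Hecke operator as the trace function
of a complex on the square of a moduli stack of bundles, and they prove that
this complex is perverse and pure. The heart of their proof is a cleanness
theorem \cite[\S7]{ST}. To establish it, they compactify the Hecke
correspondence over the square, classify the boundary points, construct
auxiliary Hecke correspondences on the compactification, prove these smooth at
suitable points, and induct on a height. Their restriction on the characteristic
arises there. We neither use nor reprove that theorem.

We keep several ideas of \cite{ST}: the families indexed by $n$, the geometric
Hecke kernel, the affineness of the Hecke correspondence, the vanishing at very
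unstable bundles (compare \cite{FGV}), and the amplification by base change.
What we need of these is proved below, so no result of \cite{ST} is assumed.

The closest precedent for our main step is the theory of rigid automorphic
sheaves of Heinloth--Ng\^o--Yun~\cite{HNY} and Yun~\cite{Yun}. There an
equivariant sheaf is clean because all orbits but one in each component are
unable to support it, and affineness then puts its Hecke transforms in a single
degree. We observe that without rigidity a version of this argument still works,
at the cost of a bounded number of degrees, and that this cost does not matter.
The result is a weak relative of the exactness theorems for Hecke functors of
Gaitsgory~\cite{Ga} and F\ae rgeman--Raskin~\cite{FR}.

Other recent work starts from the parameters of V.~Lafforgue~\cite{VL} or from
geometric Langlands theory. Ciubotaru--Harris~\cite{CH} prove temperedness under
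local genericity and temperedness hypotheses. The Arthur--Ramanujan conjecture
for unramified cusp forms is announced in \cite{Ra}, and the preprint \cite{OAI}
treats arbitrary level. That preprint also compares Deligne's weight bound with
degree bounds that hold up to a constant independent of the coweight, in its
case for the cohomology of shtukas. None of these works is used here.

\subsection{Outline of the proof}
Let $\lambda$ be a dominant coweight, and $d(\lambda)$ the dimension of its
Schubert variety. We shall show that, on automorphic forms over $F_n$ with the
prescribed local behavior, the eigenvalues of the corresponding Hecke operator
are
\begin{equation}\label{e:intro}
O_\lambda\bigl(q^{n(d(\lambda)/2+c)}\bigr),
\qquad\text{with $c$ independent of $\lambda$ and $n$.}
\end{equation}
This is enough. Taking $\lambda$ large makes $c$ negligible, and base change
with $n\to\infty$ removes the implied constant.

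The values of the Hecke kernel are character sums. By Deligne's theorem,
\eqref{e:intro} follows if their cohomology vanishes above degree
$d(\lambda)+O(1)$. We write this cohomology as that of a Schubert variety, with
coefficients pulled back from an $(H,\cL)$-equivariant complex $\cF$ on the
moduli stack of bundles. Three observations then give the vanishing.
\begin{enumerate}
\item All equivariant complexes vanish outside one quasi-projective open subset
$U$. If $j$ is its inclusion, this applies to $j_*j^*\cF$ too, so
$\cF=j_*j^*\cF$.
\item The Hecke correspondence is locally a product, so this identity survives
pullback. We may therefore compute the direct image, without supports, on the
preimage of $U$.
\item A cover of $U$ by $r$ affine open sets gives a cover of that preimage by
$r$ relatively affine open sets, whatever $\lambda$ is. Artin's vanishing theorem
applies to each of them and to their intersections.
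\end{enumerate}

\begin{remark}
The constant $c$ obtained in this way is not sharp. Thus we do not recover the
finer results of \cite{ST} on families, such as the purity of the kernel and
the exact exponent in the average Ramanujan bound.
\end{remark}

\section{Preliminaries}

Fix a split maximal torus and a Borel subgroup $T\subset B\subset G$. Let
$\Lambda=X_*(T)=X^*(\widehat T)$, and let $\Lambda^+$ be the set of dominant
coweights with its usual partial order. Let $2\rho$ be the sum of the positive
roots, and put $d(\lambda)=\langle2\rho,\lambda\rangle$.

\subsection{Satake parameters}
Let $\sigma$ be an irreducible unramified representation of $G(\F_Q((t)))$, and
put $\ko=\F_Q[[t]]$. We represent its unitarily normalized Satake parameter by an
element $t_\sigma\in\widehat T(\C)$. If $|\nu(t_\sigma)|=1$ for all
$\nu\in\Lambda$, then $\sigma$ occurs in a principal series induced from a
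unitary character, so it is tempered.

Give $G(\ko)$ volume one. Let $c_\mu(\sigma)$ be the eigenvalue of the
characteristic function of $G(\ko)\mu(t)G(\ko)$ on the spherical vector, and put
\[
\theta_\lambda(\sigma)=\sum_{\mu\in\Lambda^+,\ \mu\leq\lambda}c_\mu(\sigma).
\]
Let $V_\lambda$ be the irreducible representation of $\widehat G$ of highest
weight $\lambda$. The Lusztig--Kato formula (\cite{Kato}, see
\cite[\S\S3--4]{Gross}) states that
\begin{equation}\label{e:LK}
\tr(t_\sigma|V_\lambda)
=\sum_{\mu\in\Lambda^+,\ \mu\leq\lambda}
m_{\lambda\mu}(Q^{-1})\,Q^{-d(\mu)/2}c_\mu(\sigma)
\end{equation}
for certain integral polynomials $m_{\lambda\mu}$. We only need to know that
these polynomials do not depend on $Q$ or $\sigma$.

\begin{lemma}\label{l:satake}
For each $\nu\in\Lambda$ there are a finite set $\Lambda_\nu\subset\Lambda^+$
and a constant $C_\nu$, independent of $Q$ and $\sigma$, such that
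\[
|\nu(t_\sigma)|\leq
C_\nu\max_{\lambda\in\Lambda_\nu}Q^{-d(\lambda)/2}|\theta_\lambda(\sigma)|.
\]
\end{lemma}

\begin{proof}
By M\"obius inversion, $c_\mu$ is a fixed integral combination of the
$\theta_{\mu'}$ with $\mu'\leq\mu$, and these satisfy $d(\mu')\leq d(\mu)$. Hence
\eqref{e:LK} gives
\[
|\tr(t_\sigma|V_\lambda)|\ll_\lambda
\max_{\mu\leq\lambda}Q^{-d(\mu)/2}|\theta_\mu(\sigma)|.
\]
Choose a representation $V$ of $\widehat G$ having $\nu$ as a weight. A root of
a monic polynomial is bounded by the sum of the absolute values of all the
coefficients. For the characteristic polynomial of $t_\sigma$ on $V$, this says
that $|\nu(t_\sigma)|\leq\sum_{i\geq0}|\tr(t_\sigma|\wedge^iV)|$. Now decompose
each $\wedge^iV$ into irreducibles.
\end{proof}

\subsection{Sheaves}
Complexes are constructible $\Ql$-complexes, bounded on quasi-compact open
subsets, and functors are derived. We write $\cF\in D^{\leq b}$ if the ordinary
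cohomology sheaves of $\cF$ vanish in degrees greater than $b$. On
stacks~\cite{LO} we only push forward along schematic morphisms, which can be
done on smooth charts. Besides constructibility, smooth and proper base change,
and the Grothendieck trace formula, we use three theorems about separated schemes
of finite type.
\begin{enumerate}
\item[(E1)] Over $\kb$, the direct image under an open immersion into $S$
commutes with pullback along any projection $S\times Z\to S$
\cite[Th.\ finitude, Thm.1.9]{SGA45}.
\item[(E2)] If $f:Y\to S$ is an affine morphism over $\kb$ and
$\cF\in D^{\leq b}$, then $f_*\cF\in D^{\leq b+\dim Y}$
\cite[XIV, Thm.3.1]{SGA4}.
\item[(E3)] If $\cF$ is a sheaf on $Z/\F_Q$, pointwise pure of weight $0$, then
the eigenvalues of Frobenius on $H^i_c(Z_\kb,\cF)$ have absolute value at most
$Q^{i/2}$ \cite[Thm.3.3.1]{Weil2}.
\end{enumerate}

\subsection{Moduli of bundles}
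Let $\Bun_G$ be the stack of $G$-bundles on $X$. For an effective divisor $D$,
let $\Bun_{G(D)}$ classify pairs $(\cE,\tau)$ of a $G$-bundle and a section of
it over $D$. These are smooth algebraic stacks, locally of finite type over $k$,
with affine diagonal. The group $G\langle\cO_D\rangle$ acts on the right by
$(\cE,\tau)h=(\cE,\tau h)$. A $B$-bundle $\cE_B$ and a character $\beta$ of $T$
determine a line bundle $\beta(\cE_B)$. We use the following standard facts.
\begin{enumerate}
\item[(B1)] Every $G$-bundle on $X_\kb$ has a reduction to $B$~\cite{DS}.
\item[(B2)] The $B$-bundles for which all the degrees $\deg\beta(\cE_B)$ are
prescribed form a stack of finite type \cite[\S5]{BD}.
\item[(B3)] The preimage in $\Bun_{G(D)}$ of a given quasi-compact open substack
of $\Bun_G$ is a quasi-projective scheme once $\deg D$ is large enough
\cite[Lem.3.1(a)]{Var}.
\end{enumerate}

\section{Geometric setup}\label{s:setup}

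Until \S\ref{sub:final}, we fix an effective divisor $D$, a geometrically
supercuspidal datum $(H,\cL)$ over the $k$-algebra $\cO_D$, and a point
$v\in X(k)$ outside $D$. Let $\chi_n$ be the trace function of $\cL$ on
$H(k_n)$. Let $J_n$ be the preimage of $H(k_n)$ in $\prod_yG(\ko_y)$, where $y$
runs over all places of $F_n$. We also regard $\chi_n$ as a character of $J_n$.

\subsection{Reduction theory}
The first lemma is a form of Harder's reduction theory~\cite{Ha}, and its proof
is the classical one; compare \cite[\S8.2]{ST}.

\begin{lemma}\label{l:reduction}
There is a non-empty quasi-compact open substack $U_0\subset\Bun_G$ with the
following property. For each $G$-bundle $\cE$ on $X_\kb$ outside $U_0$, there are
a reduction $\cE_B$ and a proper parabolic subgroup $P\supset B$ such that
\[
\deg\beta(\cE_B)>2g-2+\deg D
\]
for all roots $\beta$ in the unipotent radical of $P$.
\end{lemma}

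\begin{proof}
Let $\cE$ be any $G$-bundle on $X_\kb$. For a reduction $\cE_B$, the integer
$\deg2\rho(\cE_B)$ is the degree of a subbundle of the adjoint bundle of $\cE$,
so it is bounded above. By (B1), we can choose $\cE_B$ maximizing it.

We claim that $\deg\alpha(\cE_B)\geq-2g$ for each simple root $\alpha$. Let
$P_\alpha\supset B$ be the parabolic subgroup whose Levi factor has roots
$\pm\alpha$. The $B$-reductions of $\cE_B\times^BP_\alpha$ are the sections of a
$\mathbb P^1$-bundle. They correspond to the line subbundles $M$ of a rank two
vector bundle $\cW$, which we may twist to have degree $2g-1$ or $2g$. By
Riemann--Roch, $\cW$ has a non-zero section, so some $M$ has $\deg M\geq0$. The
associated reduction $\cE_B'$ satisfies
\[
\deg\alpha(\cE'_B)=2\deg M-\deg\cW\geq-2g.
\]
The character $2\rho-\alpha$ extends to $P_\alpha$, so it has the same degree on
$\cE_B$ and $\cE'_B$. Maximality gives
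$\deg\alpha(\cE_B)\geq\deg\alpha(\cE'_B)$, which proves the claim.

Let $h$ be the largest height of a root, and put $C=2g-2+\deg D+2gh$. Since $G$
is semisimple, (B2) shows that the $B$-bundles with all simple root degrees in
$[-2g,C]$ form a stack of finite type. Choose $U_0$ containing its image. If
$\cE\notin U_0$, then $\deg\alpha(\cE_B)>C$ for some simple root $\alpha$. Take
for $P$ the maximal parabolic subgroup whose Levi factor omits $\alpha$. Each
root $\beta$ of its unipotent radical is the sum of $\alpha$ and fewer than $h$
simple roots, so $\deg\beta(\cE_B)>C-2gh$.
\end{proof}

\subsection{Irrelevant points}
We borrow a term from the theory of rigid automorphic sheaves.

\begin{definition}\label{d:irr}
A point $(\cE,\tau)\in\Bun_{G(D)}(\kb)$ is \emph{irrelevant} if there are a
connected $\kb$-variety $A$, a morphism $a:A\to H_\kb$ with $a^*\cL$
non-constant, and an automorphism $s$ of the pullback of $\cE$ to $X\times A$,
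such that $s(\tau)=\tau a$ over $D\times A$.
\end{definition}

The next lemma, which follows \cite[\S7.3]{ST}, is where geometric
supercuspidality enters.

\begin{lemma}\label{l:irr}
If $\cE\notin U_0$, then $(\cE,\tau)$ is irrelevant for every $\tau$.
\end{lemma}

\begin{proof}
Work over $\kb$. Take $\cE_B$ and $P$ from Lemma~\ref{l:reduction}, and let $N$
be the unipotent radical of $P$. The twist $\cN=\cE_B\times^BN$ by conjugation
is a group scheme of automorphisms of $\cE$. Choose a section of $\cE_B$ over
$D$, and write it as $\tau\gamma$ with $\gamma\in G\langle\cO_D\rangle(\kb)$.
Then $\tau$ identifies the sections of $\cN$ over $D$ with
$\gamma N\langle\cO_D\rangle\gamma^{-1}$.

Let $A$ be the identity component of
$H\cap\gamma N\langle\cO_D\rangle\gamma^{-1}$, and let $a$ be its inclusion in
$H$. By Definition~\ref{d:gs}, $a^*\cL$ is non-constant. We view $a$ as a section
of $\cN$ over $D\times A$. It suffices to extend it to $X\times A$.

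Extensions exist Zariski locally, because $\cE_B$ is Zariski locally trivial and
$N$ is an affine space. They form a torsor under the sheaf of sections of $\cN$
on $X\times A$ that are trivial on $D\times A$. Ordering the roots of $N$ by
height gives a filtration of this sheaf by normal subgroups, with successive
quotients $\beta(\cE_B)(-D)\boxtimes\cO_A$. These have no $H^1$, since $A$ is
affine and $\deg\beta(\cE_B)(-D)>2g-2$. Hence the torsor has a global section
$s$.
\end{proof}

Next we raise the level, keeping $U_0$ fixed.

\begin{proposition}\label{p:U}
We can replace $(D,H,\cL)$ by another datum, with $v\notin D$ and with the same
pairs $(J_n,\chi_n)$, so that the following holds. There is an $H$-stable open
substack $U\subset\Bun_{G(D)}$ which is a quasi-projective $k$-scheme, and all
$\kb$-points outside $U$ are irrelevant.
\end{proposition}

\begin{proof}
By (B3), choose $D'\geq D$ avoiding $v$ such that the preimage $U$ of $U_0$ in
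$\Bun_{G(D')}$ is a quasi-projective scheme. The map
$G\langle\cO_{D'}\rangle\to G\langle\cO_D\rangle$ is smooth and surjective with
connected kernel. Let $H'$ be the preimage of $H$, and $\cL'$ the pullback of
$\cL$. This does not change $(J_n,\chi_n)$.

Let $(\cE,\tau')$ lie outside $U$. Lemma~\ref{l:irr} gives $A$, $a$, $s$ for
$(\cE,\tau'|_D)$. Then $s(\tau')=\tau'a'$ for a morphism
$a':A\to G\langle\cO_{D'}\rangle_\kb$ lifting $a$. So $a'$ lands in $H'_\kb$, and
$a'^*\cL'=a^*\cL$ is non-constant.
\end{proof}

We make this replacement once and for all. We abbreviate $\Bun_{G(D)}$ to
$\Bun$, and write $j:U\to\Bun$ for the inclusion.

\subsection{Hecke correspondences}
For $\lambda\in\Lambda^+$, let $\Gr_{\leq\lambda}$ be the closed Schubert variety
in the affine Grassmannian at $v$. It is projective of dimension $d(\lambda)$,
and it is the union of the $G[[t]]$-orbits of the points $\mu(t)$ with
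$\mu\leq\lambda$ dominant.

Let $\Hk_\lambda$ be the reduced stack of triples
$((\cE,\tau),(\cE',\tau'),f)$, where $f:\cE'\to\cE$ is an isomorphism over $X-v$
such that $f(\tau')=\tau$, and whose position at $v$ lies in
$\Gr_{\leq\lambda}$. Let $p_1,p_2:\Hk_\lambda\to\Bun$ send a triple to
$(\cE,\tau)$ and $(\cE',\tau')$ respectively.

Both maps are projective. By Beauville--Laszlo gluing, a trivialization of $\cE$
on the formal disc at $v$ identifies the fibre of $p_1$ with
$\Gr_{\leq\lambda}$, and in a family such trivializations exist \'etale locally.
So $p_1$ is, smooth locally on $\Bun$, a projection
$S\times\Gr_{\leq\lambda}\to S$. Inverting $f$ shows the same for $p_2$, with
$-w_0\lambda$ in place of $\lambda$, where $w_0$ is the longest element of the
Weyl group. See \cite{Var,Zhu} for these standard facts.

\begin{lemma}\label{l:affine}
The morphism $(p_1,p_2):\Hk_\lambda\to\Bun\times\Bun$ is affine and of finite
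type.
\end{lemma}

\begin{proof}
Choose a closed embedding $G\subset\SL(V)$, so that $G$ is closed in $\End V$.
There is an integer $e$, depending on $\lambda$, such that each $f$ as above
induces a homomorphism of the associated vector bundles
\[
V(\cE')\longrightarrow V(\cE)\otimes\cO_X(ev).
\]
Given a scheme $S$ of finite type mapping to $\Bun\times\Bun$, all homomorphisms
between these two bundles are parameterized by an affine $S$-scheme of finite
type \cite[7.7.8]{EGA}.

The condition that a homomorphism come from an isomorphism of $G$-bundles over
$X-v$ is closed. Indeed, since $G$ is closed in $\End V$, over a test ring $R$ it
amounts to the vanishing of certain elements of $\cO(X-v)\otimes_kR$, that is, of
their coordinates in a $k$-basis of $\cO(X-v)$. The condition $f(\tau')=\tau$ and
the bound on the position at $v$ are closed too.
\end{proof}

\section{Vanishing of cohomology}\label{s:vanishing}

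In this section everything is over $\kb$. Let $\act:\Bun\times H\to\Bun$ be the
action, which is a smooth morphism. Call a complex $\cF$ on $\Bun$
\emph{equivariant} if there exists an isomorphism
\begin{equation}\label{e:equiv}
\act^*\cF\simeq\cF\boxtimes\cL.
\end{equation}
No cocycle condition is required.

\subsection{Vanishing outside $U$}

\begin{lemma}\label{l:clean}
An equivariant complex $\cF$ vanishes outside $U$, and the adjunction map
$\cF\to j_*j^*\cF$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $x$ be a $\kb$-point outside $U$, with $A$, $a$, $s$ as in
Definition~\ref{d:irr}. The composite of $(x,a):A\to\Bun\times H$ with $\act$ is
isomorphic, through $s$, to the constant map with value $x$. Let
$M=H^i(\cF_x)$. Pulling back \eqref{e:equiv} along $(x,a)$ shows that
$M\otimes a^*\cL$ is a constant sheaf. Since $a^*\cL$ is non-constant, $M=0$.
This proves the first assertion.

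As $U$ is $H$-stable and $\cL$ is lisse, smooth base change gives
\[
\act^*j_*j^*\cF\simeq(j\times1)_*(j^*\cF\boxtimes\cL)
\simeq(j_*j^*\cF)\boxtimes\cL.
\]
Thus $j_*j^*\cF$ is equivariant, so it also vanishes outside $U$. The adjunction
map is an isomorphism over $U$, and therefore everywhere.
\end{proof}

\subsection{Vanishing in high degrees}
Fix a cover of $U$ by affine open subsets $U_1,\dots,U_r$. The following estimate
takes the place of the cleanness theorem of \cite{ST}.

\begin{theorem}\label{t:degree}
Let $\cF\in D^{\leq b}$ be equivariant. For all $\lambda\in\Lambda^+$ and
$y\in U(\kb)$,
\[
H^i\bigl(p_1^{-1}(y),p_2^*\cF\bigr)=0
\qquad\text{if } i\geq d(\lambda)+b+\dim U+r.
\]
\end{theorem}

\begin{proof}
Let $j'$ be the inclusion of $p_2^{-1}(U)$ in $\Hk_\lambda$. Since $p_2$ is
smooth locally a product, (E1) shows that $j_*$ commutes with pullback along
$p_2$. By Lemma~\ref{l:clean}, it follows that
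$p_2^*\cF\simeq j'_*j'^*p_2^*\cF$. Put
\[
Y=p_1^{-1}(U)\cap p_2^{-1}(U),
\]
a scheme of dimension at most $d(\lambda)+\dim U$, and let $p:Y\to U$ be the
restriction of $p_1$. Then
\begin{equation}\label{e:push}
(p_{1*}p_2^*\cF)|_U\simeq p_*(p_2^*\cF|_Y).
\end{equation}

For a non-empty subset $I\subset\{1,\dots,r\}$, the intersection
$U_I=\bigcap_{i\in I}U_i$ is affine, because $U$ is separated. Put
$Y_I=Y\cap p_2^{-1}(U_I)$. The restriction $p_I$ of $p$ to $Y_I$ factors as
\[
Y_I\longrightarrow U\times U_I\longrightarrow U.
\]
The first map is affine by Lemma~\ref{l:affine}, and the second because $U_I$ is
affine. Consider the Mayer--Vietoris spectral sequence
\[
E_1^{a,i}=\bigoplus_{|I|=a+1}R^ip_{I*}(p_2^*\cF|_{Y_I})
\ \Longrightarrow\ R^{a+i}p_*(p_2^*\cF|_Y).
\]
Its terms vanish for $a\geq r$, and by (E2) they vanish for
$i>b+d(\lambda)+\dim U$. So \eqref{e:push} has no cohomology in degrees
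$\geq d(\lambda)+b+\dim U+r$. Since $p_1$ is proper, the stalk of \eqref{e:push}
at $y$ is $R\Gamma(p_1^{-1}(y),p_2^*\cF)$.
\end{proof}

\begin{remark}
For comparison, the constant sheaf on $\Bun$ gives cohomology up to degree
$2d(\lambda)$. This reflects the failure of temperedness for the trivial
representation.
\end{remark}

\section{The trace function of the Hecke complex}

\subsection{The Hecke kernel}
For $x\in\Bun(\kb)$, let $o_x:H_\kb\to\Bun_\kb$ be the orbit map $h\mapsto xh$,
which is affine and of finite type, and put
\[
\delta_x=o_{x!}\cL.
\]
This complex is equivariant. Indeed, the base change of $o_x$ along $\act$ is
$o_x\times1:H\times H\to\Bun\times H$, where $H\times H$ maps to $H$ by
multiplication. Proper base change then gives
\[
\act^*\delta_x\simeq(o_x\times1)_!(\cL\boxtimes\cL)\simeq\delta_x\boxtimes\cL.
\]

Let $Y=p_1^{-1}(U)\cap p_2^{-1}(U)\subset\Hk_\lambda$ as before, now over $k$.
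Define
\[
\Delta:Y\times H\to U\times U,\qquad(z,h)\mapsto\bigl(p_1(z),p_2(z)h^{-1}\bigr),
\]
and put $K_\lambda=\Delta_!(\Ql\boxtimes\cL)$. This is a variant of the Hecke
complex of \cite[\S8]{ST}, with the constant sheaf in place of the intersection
complex. By the trace formula, its trace function at
$(y,x)\in U(k_n)\times U(k_n)$ is
\begin{equation}\label{e:kernel}
\sK_{\lambda,n}(y,x)=\sum_{(z,h)\in\Delta^{-1}(y,x)(k_n)}\chi_n(h).
\end{equation}

\begin{proposition}\label{p:kernel}
Put $c_0=2\dim H+\dim U+r$. Then
\[
|\sK_{\lambda,n}(y,x)|\ll_\lambda q^{n(d(\lambda)+c_0)/2},
\]
uniformly in $n\geq1$ and $x,y\in U(k_n)$.
\end{proposition}

\begin{proof}
The fibre $\Delta^{-1}(y,x)$ is the fibre product of $p_2:p_1^{-1}(y)\to\Bun$
and $o_x$. As $p_1^{-1}(y)$ is proper, proper base change gives
\[
(K_\lambda)_{(y,x)}=R\Gamma_c\bigl(\Delta^{-1}(y,x)_\kb,\cL\bigr)
=R\Gamma\bigl(p_1^{-1}(y)_\kb,p_2^*\delta_x\bigr).
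\]
The map $o_x$ factors through the scheme $U$, so its fibres are subschemes of
$H$, and $\delta_x\in D^{\leq2\dim H}$. By Theorem~\ref{t:degree}, the stalk
vanishes in degrees $\geq d(\lambda)+c_0$. By (E3), its Frobenius eigenvalues
therefore have absolute value at most $q^{n(d(\lambda)+c_0)/2}$. Their number is
bounded independently of $x$, $y$ and $n$, because $K_\lambda$ is a bounded
constructible complex on a scheme of finite type.
\end{proof}

\subsection{Hecke eigenvalues}
Let $\cA_n$ be the space of all complex functions $\varphi$ on the isomorphism
classes of $\Bun(k_n)$ such that $\varphi(xh)=\chi_n(h)\varphi(x)$ for
$h\in H(k_n)$. It is preserved by the Hecke operators
\[
(\sT_\lambda\varphi)(y)=\sum_{z\in p_1^{-1}(y)(k_n)}\varphi(p_2(z)).
\]

\begin{proposition}\label{p:eigen}
The space $\cA_n$ is finite dimensional. With $c=c_0/2+\dim U$, every eigenvalue
$\theta$ of $\sT_\lambda$ on $\cA_n$ satisfies
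\[
|\theta|\ll_\lambda q^{n(d(\lambda)/2+c)},
\]
uniformly in $n$.
\end{proposition}

\begin{proof}
Let $x\in\Bun(k_n)$ lie outside $U$. The stalk of $\delta_x$ at $x$ is zero by
Lemma~\ref{l:clean}. By the trace formula, $\chi_n(h)$ sums to zero over the
pairs consisting of an element $h\in H(k_n)$ and a $k_n$-isomorphism
$xh\simeq x$. This sum is not empty, so $\chi_n(h)\neq1$ for one such pair. Hence
every $\varphi\in\cA_n$ vanishes at $x$. Thus $\cA_n$ consists of functions
supported on the finite set $U(k_n)$.

For $\varphi\in\cA_n$ and $y\in U(k_n)$, we now obtain from \eqref{e:kernel} that
\[
\sum_{x\in U(k_n)}\sK_{\lambda,n}(y,x)\varphi(x)
=\sum_{\substack{z\in Y(k_n)\\p_1(z)=y}}\ \sum_{h\in H(k_n)}
\chi_n(h)\,\varphi\bigl(p_2(z)h^{-1}\bigr)
=|H(k_n)|\,(\sT_\lambda\varphi)(y).
\]
Take for $\varphi$ an eigenfunction with eigenvalue $\theta$, and for $y$ a point
where $|\varphi|$ is largest. This gives
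$|\theta|\leq|U(k_n)|\max_x|\sK_{\lambda,n}(y,x)|$. We conclude by
Proposition~\ref{p:kernel} and the bound $|U(k_n)|\ll q^{n\dim U}$.
\end{proof}

\section{$q$-aspect families}

\subsection{An asymptotic Ramanujan bound}
Let $\cV_n$ be the set of automorphic representations of $G(\A_{F_n})$ in which
$J_n$ acts through $\chi_n$ on some non-zero vector. This set was not affected by
the replacement in Proposition~\ref{p:U}. Its members are unramified at the
unique place of $F_n$ above $v$, which we again call $v$. The next statement
involves no base change hypothesis.

\begin{theorem}\label{t:family}
For every $\nu\in\Lambda$ and $\varepsilon>0$, there is a constant $C$ such that
\[
|\nu(t_{\Pi_v})|\leq Cq^{n\varepsilon}
\qquad\text{for all $n\geq1$ and $\Pi\in\cV_n$.}
\]
\end{theorem}

\begin{proof}
Weil's dictionary identifies the quotient of $G(F_n)\backslash G(\A_{F_n})$ by
the principal congruence subgroup of level $D$ with the set of isomorphism
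classes in $\Bun(k_n)$ whose bundle is generically trivial. This set and its
complement are stable under $H(k_n)$ and under modifications at $v$. Extension by
zero therefore embeds the space of $(J_n,\chi_n)$-equivariant functions on
$G(F_n)\backslash G(\A_{F_n})$ in $\cA_n$. Under this embedding, the
characteristic function of $\bigcup_{\mu\leq\lambda}G(\ko_v)\mu(t)G(\ko_v)$ acts
as $\sT_\lambda$.

Let $\Pi\in\cV_n$. Taking $(J_n,\chi_n)$-eigenspaces is exact on smooth
representations, so the eigenspace of $\Pi$ is a non-zero subquotient of
$\cA_n$. On it $\sT_\lambda$ acts by $\theta_\lambda(\Pi_v)$. Hence
Proposition~\ref{p:eigen} gives
\[
q^{-nd(\lambda)/2}|\theta_\lambda(\Pi_v)|\ll_\lambda q^{nc}
\qquad\text{for all }\lambda\in\Lambda^+.
\]
Choose a positive integer $M\geq c/\varepsilon$, and apply Lemma~\ref{l:satake}
to $M\nu$ with $Q=q^n$. We get $|\nu(t_{\Pi_v})|^M\ll_{M,\nu}q^{nc}$. Take $M$th
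roots.
\end{proof}

\subsection{The main theorem}\label{sub:final}
We return to the notation of Theorem~\ref{t:main}, and begin with two local
observations.

First, an mgs representation is ramified. Otherwise it would embed in a principal
series, whose elements are functions left invariant under the unipotent radical
$N$ of $B$. By the Iwasawa decomposition, a $(J,\chi)$-eigenfunction would be
non-zero at some $\gamma^{-1}\in G(\kappa[[t]])$. Then $\chi$ would be trivial on
the $\kappa$-points of $H\cap\gamma N\langle\kappa[t]/t^m\rangle\gamma^{-1}$. A
character sheaf on a connected group is recovered from its trace function through
the Lang isogeny. So $\cL$ would be constant on the identity component of this
intersection, contrary to Definition~\ref{d:gs}.

Second, let $m>r_0+1$ be a positive integer. A representation of depth at most
$r_0$ has a non-zero vector fixed by the principal congruence subgroup of level
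$m$, whatever the residue field. Indeed, it has one fixed by a Moy--Prasad
subgroup $G_{\xi,r_0+}$. After conjugation, $\xi$ lies in the closed fundamental
alcove, where every root has absolute value at most $1$. Then $G_{\xi,r_0+}$
contains $G_{0,m}$, which is the principal congruence subgroup of level $m$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $S$ be the finite set of places where $\pi$ is ramified, so that $u\in S$ and
$v\notin S$. Put $e=\deg u\cdot\deg v$. The points $u_1,\dots,u_s$ of $X_{k_e}$
above $u$ are rational over $k_e$, and so is any point $w$ above $v$. Each of
them has a unique place above it in $F_{en}$.

The list in Condition (BC) is finite. Hence there are geometrically
supercuspidal data $(H_i,\cL_i)$ over $k_e[t]/t^{m_i}$, for $1\leq i\leq s$, and
an infinite set of integers $n$, such that $\Pi_{en}$ admits $(H_i,\cL_i)$ above
$u_i$ for every $i$. With $m$ as above, define on $X_{k_e}$
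\[
D=\sum_{i=1}^sm_i[u_i]+m\sum_{x\in S-\{u\}}[x]_{k_e},\qquad
H=\prod_{i=1}^sH_i,\qquad
\cL=\cL_1\boxtimes\dots\boxtimes\cL_s,
\]
where $H$ has trivial components at the points above $S-\{u\}$. This datum is
geometrically supercuspidal: each intersection in Definition~\ref{d:gs} is a
product over the $u_i$, and $\cL$ is non-constant on the identity component of
the first factor.

By Condition (BC) and the choice of $m$, the representation $\Pi_{en}$ belongs to
the family $\cV_n$ attached to this datum over $k_e$, for all $n$ in our infinite
set. Its Satake parameter at $w$ is $t_{\pi_v}^{en/\deg v}$. So
Theorem~\ref{t:family}, with ground field $k_e$, gives
\[
|\nu(t_{\pi_v})|^{en/\deg v}\ll_{\nu,\varepsilon}q^{en\varepsilon}
\]
for these $n$. Letting $n\to\infty$ yields
$|\nu(t_{\pi_v})|\leq q^{\varepsilon\deg v}$. As $\varepsilon>0$ is arbitrary,
$|\nu(t_{\pi_v})|\leq1$. The same holds for $-\nu$. Thus $|\nu(t_{\pi_v})|=1$ for
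all $\nu\in\Lambda$, and $\pi_v$ is tempered.
\end{proof}

\begin{thebibliography}{99}

\bibitem{SGA4}
M.~Artin, A.~Grothendieck, and J.-L.~Verdier, \emph{Th\'eorie des topos et
cohomologie \'etale des sch\'emas (SGA~4), tome 3}, Lecture Notes in Math. 305,
Springer, 1973.

\bibitem{BD}
K.~Behrend and A.~Dhillon, \emph{Connected components of moduli stacks of torsors
via Tamagawa numbers}, Canad. J. Math. \textbf{61} (2009), 3--28.

\bibitem{CH}
D.~Ciubotaru and M.~Harris, \emph{On the generalized Ramanujan and Arthur
conjectures over function fields}, arXiv:2311.15300.

\bibitem{SGA45}
P.~Deligne, \emph{Cohomologie \'etale (SGA~$4\frac12$)}, Lecture Notes in Math.
569, Springer, 1977.

\bibitem{Weil2}
P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52}
(1980), 137--252.

\bibitem{DS}
V.~Drinfeld and C.~Simpson, \emph{$B$-structures on $G$-bundles and local
triviality}, Math. Res. Lett. \textbf{2} (1995), 823--829.

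\bibitem{FR}
J.~F\ae rgeman and S.~Raskin, \emph{Non-vanishing of geometric Whittaker
coefficients for reductive groups}, arXiv:2207.02955.

\bibitem{FGV}
E.~Frenkel, D.~Gaitsgory, and K.~Vilonen, \emph{On the geometric Langlands
conjecture}, J. Amer. Math. Soc. \textbf{15} (2002), 367--417.

\bibitem{Ga}
D.~Gaitsgory, \emph{On a vanishing conjecture appearing in the geometric
Langlands correspondence}, Ann. of Math. \textbf{160} (2004), 617--682.

\bibitem{Gross}
B.~Gross, \emph{On the Satake isomorphism}, Galois representations in arithmetic
algebraic geometry, London Math. Soc. Lecture Note Ser. 254, 1998, 223--237.

\bibitem{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, seconde
partie}, Publ. Math. IH\'ES \textbf{17} (1963).

\bibitem{Ha}
G.~Harder, \emph{Halbeinfache Gruppenschemata \"uber vollst\"andigen Kurven},
Invent. Math. \textbf{6} (1968), 107--149.

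\bibitem{HNY}
J.~Heinloth, B.~C.~Ng\^o, and Z.~Yun, \emph{Kloosterman sheaves for reductive
groups}, Ann. of Math. \textbf{177} (2013), 241--310.

\bibitem{HPS}
R.~Howe and I.~Piatetski-Shapiro, \emph{A counterexample to the ``generalized
Ramanujan conjecture'' for (quasi-)split groups}, Proc. Sympos. Pure Math. 33,
Part 1, 1979, 315--322.

\bibitem{Kato}
S.~Kato, \emph{Spherical functions and a $q$-analogue of Kostant's weight
multiplicity formula}, Invent. Math. \textbf{66} (1982), 461--468.

\bibitem{LL}
L.~Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent.
Math. \textbf{147} (2002), 1--241.

\bibitem{VL}
V.~Lafforgue, \emph{Chtoucas pour les groupes r\'eductifs et param\'etrisation de
Langlands globale}, J. Amer. Math. Soc. \textbf{31} (2018), 719--891.

\bibitem{LO}
Y.~Laszlo and M.~Olsson, \emph{The six operations for sheaves on Artin stacks II:
adic coefficients}, Publ. Math. IH\'ES \textbf{107} (2008), 169--210.

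\bibitem{OAI}
OpenAI, \emph{Ramanujan--Arthur decompositions of cuspidal functions at full
finite level}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Ra}
S.~Raskin, \emph{Conjectures of Arthur and Ramanujan for unramified automorphic
forms: announcement} (joint work with D.~Gaitsgory and V.~Lafforgue),
contribution to the Proceedings of the ICM 2026.

\bibitem{ST}
W.~Sawin and N.~Templier, \emph{On the Ramanujan conjecture for automorphic forms
over function fields I. Geometry}, J. Amer. Math. Soc. \textbf{34} (2021),
653--746.

\bibitem{Var}
Y.~Varshavsky, \emph{Moduli spaces of principal $F$-bundles}, Selecta Math.
\textbf{10} (2004), 131--166.

\bibitem{Yun}
Z.~Yun, \emph{Rigidity in automorphic representations and local systems}, Current
Developments in Mathematics 2013, International Press, 2014, 73--168.

\bibitem{Zhu}
X.~Zhu, \emph{An introduction to affine Grassmannians and the geometric Satake
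equivalence}, Geometry of moduli spaces and representation theory, IAS/Park City
Math. Ser. 24, 2017, 59--154.

\end{thebibliography}
\end{document}
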